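# Zero center exponent by random feedback: a short proof of Nalsky's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nalsky proved that every closed manifold of dimension at least 4 carries a $C^1$-open set of diffeomorphisms, each having a partially hyperbolic attractor that is the support of a nonatomic ergodic measure with a zero Lyapunov exponent. We give a short proof from textbook facts. The measure comes from a single random feedback rule and a second-moment estimate. The proof needs no periodic orbits, no center foliation and no induction over time scales. It also gives positive entropy.

## 1. Introduction

**Theorem 1.** *Let $M$ be a closed manifold of dimension $d\ge4$. There are a nonempty connected open set $\mathcal U\subset\mathrm{Diff}^1(M)$ and a compact set $N\subset M$ such that every $f\in\mathcal U$ has the following properties.*

1. *We have $f(N)\subset\operatorname{int}N$. The locally maximal attractor $\Lambda=\bigcap_{n\ge0}f^n(N)$ is partially hyperbolic: it has a dominated splitting $E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted, $E^u$ uniformly expanded, and $\dim E^c=\dim E^u=1$.*
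2. *There is a nonatomic ergodic invariant probability measure $\mu$ with $\operatorname{supp}\mu=\Lambda$ whose Lyapunov exponent along $E^c$ is zero.*

*Moreover, $\mu$ can be chosen with positive entropy, and the exponent zero can be replaced by any $\chi\in[-\frac14,\frac14]$.*

Statements 1 and 2 give the main theorem of Nalsky [N].

### Previous proofs

There are two established methods for constructing such measures.

The first is *periodic approximation*, due to Gorodetski, Ilyashenko, Kleptsyn and Nalsky [GIKN] and made $C^1$-robust in [KN]. One builds an infinite sequence of periodic orbits, each shadowing the previous one most of the time, and proves that the limit measure is ergodic. Nalsky uses this method after reducing to Hölder skew products by the theorems of Hirsch–Pugh–Shub and Gorodetski. Later developments include [BZ] and [CD]. The resulting measures have zero entropy [KL].

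The second is *control at all scales*, due to Bochi, Bonatti and Díaz [BBD]. It uses a "flip-flop family" of plaques, in which the image of every plaque contains both a center-expanding and a center-contracting plaque. Orbit segments with smaller and smaller averages are built recursively. For full support, Bonatti, Díaz and Bochi [BDB] insert a hierarchy of excursions, called a long sparse tail. Theirs is the most direct earlier construction of fully supported measures with zero exponent that I know. Bonatti, Díaz and Kwietniak [BDK] refine it to obtain positive entropy as well.

### What is new

The contribution is the proof. We keep the flip-flop idea, but remove both the recursion and the hierarchy of excursions.

Let $\varphi$ be the logarithm of the center derivative. The obvious strategy is to choose a contracting plaque when the Birkhoff sum of $\varphi$ is positive, and an expanding one otherwise. As noted in [BBD], the sums can be kept bounded when $\varphi$ is Hölder. For a $C^1$ map, however, $\varphi$ is only continuous, and later choices can change earlier sums by unbounded amounts. This is the reason for the recursion. We use two observations instead.

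* **Record corrections late.** If each correction to an earlier term is entered only when it becomes known, the running total depends only on past choices. Over any window of length $L$, its increment differs from the true Birkhoff sum by $o(L)$. So the obvious strategy works for continuous $\varphi$.
* **Disobey with a fixed small probability.** The running total still has bounded mean size. Every possible finite sequence of choices now has probability bounded below, which gives full support and positive entropy.

Section 2 turns these observations into a criterion. Section 3 verifies it directly for all perturbations of an explicit map. No result of the papers above is used. We do not reprove the more general open-and-dense theorems of [BDB, BDK].

Several ingredients have classical sources. The first observation is a weak form, for continuous functions, of Sinai's reduction to one-sided potentials [Bo, Lemma 1.6]. It amounts to shifting the terms of a summable interaction, as in [R, Ch. 3]. The moment estimate is a drift argument of Foster type [F]. The forcing term in our example and the use of nearly horizontal curves are modeled on [V]. Lemma 6 is a version of the blender argument of Bonatti–Díaz [BD] and Pujals–Sambarino [PS].

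Besides basic ergodic theory [W], we use the following standard facts.

**(T)** [H, Chs. 4 and 8]. An isotopy of a compact submanifold, possibly with boundary, in a boundaryless manifold extends to an ambient isotopy. Two closed tubular neighborhoods of a closed submanifold are isotopic up to an orthogonal bundle isomorphism.

**(P)** [BDV, App. B]. A strictly invariant cone field on a compact invariant set yields a dominated splitting. If $\Lambda_0$ is partially hyperbolic for $F$, then for $f$ sufficiently $C^1$-close to $F$, every compact $f$-invariant set in a small neighborhood of $\Lambda_0$ is partially hyperbolic, with bundles close to those of $\Lambda_0$.

## 2. The measure

Let $N$ be a compact metric space, $f:N\to N$ a continuous injection, and $\varphi:N\to\mathbb R$ a continuous function. Put $\Lambda=\bigcap_{n\ge0}f^n(N)$ and $S_L\varphi=\sum_{i=0}^{L-1}\varphi\circ f^i$.

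Suppose we are given an integer $r$ and a nonempty family of nonempty compact subsets of $N$, called *arcs*. Suppose that for each arc $D$, the image $f(D)$ is written as a union of at most $r$ arcs, called the *children* of $D$. A *chain* is a sequence of arcs $D_0,D_1,\dots$, each a child of the previous one.

**Proposition 2.** *Assume the following.*

* **(A)** *There are numbers $\zeta_n\to0$ such that $\operatorname{diam}f^{-n}(D_n)\le\zeta_n$ for every chain.*
* **(B)** *There is $c>0$ such that, for every arc $D$, we have $\max_D\varphi-\min_D\varphi\le c$, and $D$ has children $D^+$ and $D^-$ with $\varphi\ge3c$ on $D^+$ and $\varphi\le-3c$ on $D^-$.*
* **(C)** *For every open set $V$ meeting $\Lambda$, there is $n$ such that $f^n(D)$ meets $V$ for every arc $D$.*

*Then there is an ergodic invariant probability measure $\mu$ with $\int\varphi\,d\mu=0$, $\operatorname{supp}\mu=\Lambda$ and $h_\mu(f)>0$. In particular, $\mu$ is nonatomic.*

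**Proof.** For an infinite chain and $j\ge0$, the compact sets $f^{-l}(D_{j+l})$ decrease to a single point $p_j\in D_j$ as $l\to\infty$. We have $f(p_j)=p_{j+1}$.

**Step 1: a running total that depends only on the past.** The number
$$\varphi_l(j)=\min\{\varphi(p):p\in f^{-l}(D_{j+l})\}$$
is an estimate of $\varphi(p_j)$ available at time $j+l$. It is nondecreasing in $l$. By (A) and uniform continuity, there are integers $0=l_0<l_1<\cdots$, independent of the chain and of $j$, such that
$$0\le\varphi(p_j)-\varphi_{l_k}(j)\le2^{-k}c .$$
For $k=0$ this is the oscillation bound in (B). For $k\ge1$ define the corrections
$$a_k(j)=\varphi_{l_k}(j)-\varphi_{l_{k-1}}(j)\in[0,2^{1-k}c],$$
and put $a_k(j)=0$ for $j<0$. Then $\varphi(p_n)=\min_{D_n}\varphi+\sum_{k\ge1}a_k(n)$.

Now delay the $k$-th correction by $l_k$ steps. That is, set
$$\psi_n=\min_{D_n}\varphi+\sum_{k\ge1}a_k(n-l_k),\qquad s_n=\psi_1+\dots+\psi_n,\qquad s_0=0 .$$
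Both $\psi_n$ and $s_n$ are determined by $D_0,\dots,D_n$. The corrections add up to at most $2c$. Hence $|\psi_n|\le K:=\max|\varphi|+2c$, and
$$\psi_{n+1}\ge c\ \text{ if }D_{n+1}=D_n^+,\qquad \psi_{n+1}\le-c\ \text{ if }D_{n+1}=D_n^- .\tag{1}$$
Shifting a window of $L$ consecutive integers by $l_k$ replaces $\min(L,l_k)$ of them. Therefore, for every chain and every $j\ge0$,
$$\big|S_L\varphi(p_{j+1})-(s_{j+L}-s_j)\big|\le e(L):=\sum_{k\ge1}2^{1-k}c\,\min(L,l_k).\tag{2}$$
By dominated convergence, $e(L)/L\to0$.

**Step 2: random feedback gives zero averages.** Define $\delta\in(0,1)$ by $(1-\delta)c-\delta K=c/2$. Fix an arc $D_0$. Given $D_0,\dots,D_n$, choose $D_{n+1}$ by the following rule.

> With probability $1-\delta$, take $D_n^-$ if $s_n\ge0$ and $D_n^+$ if $s_n<0$. With probability $\delta$, take a uniformly random child of $D_n$.

Whatever the past, each child has conditional probability at least $\beta:=\delta/r$.

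By (1) and the choice of $\delta$, the conditional mean of $s_n\psi_{n+1}$ is at most $-c|s_n|/2$. Squaring $s_{n+1}=s_n+\psi_{n+1}$ gives
$$\mathbb E s_{n+1}^2\le\mathbb E s_n^2-c\,\mathbb E|s_n|+K^2 .$$
Summing over $0\le n<T$, we obtain
$$\sum_{n<T}\mathbb E|s_n|\le TK^2/c .\tag{3}$$

Let $\nu$ be a weak* limit point of the measures $\nu_T=\frac1T\sum_{j=1}^T\operatorname{law}(p_j)$. It is invariant, so $\nu(\Lambda)=1$. By (2) and (3),
$$\int|S_L\varphi|\,d\nu_T\le e(L)+\frac{2T+L}{T}\cdot\frac{K^2}{c}.$$
Thus $\int|S_L\varphi|\,d\nu\le e(L)+2K^2/c=o(L)$. By Birkhoff's theorem, $S_L\varphi/L\to0$ at $\nu$-almost every point.

In the next two steps we use this consequence of weak* convergence:
$$\nu(O)\le\sup_{j\ge1}\mathbb P(p_j\in O)\quad\text{for every open set }O.\tag{4}$$

**Step 3: almost every orbit is dense.** Let $V$ be an open ball of radius $2\rho$ centered at a point of $\Lambda$, and let $V'$ be the concentric ball of radius $\rho$. Take $n$ from (C) for $V'$. Take $l\ge1$ with $\zeta_l<\rho$, and put $L=n+l$.

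Given $D_0,\dots,D_j$, select $p\in D_j$ with $f^n(p)\in V'$. Since the children of an arc cover its image, there is a continuation $D_{j+1},\dots,D_{j+L}$ with $f^i(p)\in D_{j+i}$ for all $i\le L$. The random chain follows this continuation with conditional probability at least $\beta^L$. If it does, then $p_{j+n}$ and $f^n(p)$ both lie in $f^{-l}(D_{j+L})$, so $p_{j+n}\in V$.

Applying this to $t$ consecutive blocks of $L$ choices gives
$$\mathbb P\big(p_j,\dots,p_{j+tL-1}\notin V\big)\le(1-\beta^L)^t .$$
By (4), the open set of points whose iterates at times $0,\dots,tL-1$ miss $\overline V$ has $\nu$-measure at most $(1-\beta^L)^t$. Letting $t\to\infty$, we see that $\nu$-almost every forward orbit meets $\overline V$. Using countably many balls, we conclude that $\nu$-almost every forward orbit is dense in $\Lambda$.

By Steps 2 and 3, almost every ergodic component $\mu$ of $\nu$ satisfies $\int\varphi\,d\mu=0$ and $\operatorname{supp}\mu=\Lambda$.

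**Step 4: entropy.** Let $\mathcal P$ be the partition into $\{\varphi>0\}$ and $\{\varphi\le0\}$. Each element of $\bigvee_{i=0}^{t-1}f^{-i}\mathcal P$ lies in an open set
$$O=\{p:\ \sigma_i\,\varphi(f^ip)>-c\ \text{ for }0\le i<t\},\qquad\sigma_i\in\{+,-\}.$$
For $j\ge1$, the event $p_j\in O$ requires $D_{j+i}\ne D_{j+i-1}^{-\sigma_i}$ for each $i<t$. So $\nu(O)\le(1-\beta)^t$ by (4), and hence $h_\nu(f)\ge-\log(1-\beta)>0$.

The entropy of $\nu$ is the average of the entropies of its ergodic components. Thus we can choose $\mu$ as above with $h_\mu(f)>0$. It is nonatomic, since an ergodic measure with an atom is carried by a periodic orbit. ∎

## 3. The attractor

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $y\in\mathbb T$, write $|y|$ for its distance to $0$. Let $B$ be the closed unit ball in $\mathbb C\times\mathbb R^{d-4}$. Give $N=\mathbb T^2\times B$ the flat metric and coordinates $(x,y,z)$, and write $\xi=(x,y)$. Put
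$$m=10^4,\qquad\varepsilon=10^{-3},\qquad g(y)=y-\tfrac12\sin y,$$
$$G(x,y)=\big(mx,\ g(y)+4\sin10x\big).$$
We have $\frac12\le g'\le\frac32$, with $g'(0)=\frac12$ and $g'(\pi)=\frac32$. The function $\log g'$ is 1-Lipschitz. The map $G$ lifts to a diffeomorphism of $\mathbb R^2$ whose inverse is 3-Lipschitz.

### The open set

**Lemma 3.** *There are an embedding $N\subset M$ and a nonempty connected open set $\mathcal U\subset\mathrm{Diff}^1(M)$ such that every $f\in\mathcal U$ has the following properties.*

1. *On $N$ we have $f(\xi,z)=\big(G(\xi)+u(\xi,z),\,v(\xi,z)\big)$, where the map $(u,v):N\to\mathbb R^d$ is bounded by $\varepsilon$ and is $\varepsilon$-Lipschitz. In particular, $f(N)\subset\operatorname{int}N$.*
2. *The set $\Lambda=\bigcap_{n\ge0}f^n(N)$ is partially hyperbolic with $\dim E^c=\dim E^u=1$. The function $\log\|Df|_{E^c}\|$ extends to a continuous function $\varphi$ on $N$ with $|\varphi-\log g'(y)|\le0.01$.*

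**Proof.** We realize a circle extension of the Smale–Williams solenoid in $M$. View $\mathbb T\times B$ as the standard tubular neighborhood in $\mathbb R^{d-1}$ of a round circle in $\mathbb R^3$. For $0<\lambda\le1/m$ and a smooth loop $R_x\in O(d-2)$, the map
$$\tau_\lambda(x,z)=(mx,\ \lambda e^{ix}+\lambda^2R_xz)$$
embeds $\mathbb T\times B$ in itself, because $\lambda<\sin(\pi/m)$. The image of the core circle is an $(m,1)$ torus knot, which is unknotted. By (T), for $\lambda=1/m$ we can therefore choose $R$ so that $\tau_\lambda$ is isotopic in $\mathbb R^{d-1}$ to the inclusion. The same $R$ works for all smaller $\lambda$, since decreasing $\lambda$ is an isotopy. Fix $\lambda$ so small that $\lambda e^{ix}+\lambda^2R_xz$ has $C^1$ norm less than $\varepsilon$.

Identify $\mathbb R^{d-1}\times\mathbb T$ with a tubular neighborhood of a circle in a chart of $M$, using $y$ as the last coordinate. This embeds $N$ in $M$. The embedding
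$$F(x,y,z)=\big(G(x,y),\ \lambda e^{ix}+\lambda^2R_xz\big)$$
is isotopic to $\tau_\lambda\times\mathrm{id}$, by scaling the two sine terms in $G$ to zero. Hence it is isotopic to the inclusion, and by (T) it extends to a diffeomorphism $F$ of $M$.

On $N$, the derivative $DF$ preserves the $z$-directions and scales them by $\lambda^2$. It preserves the $y$-direction and scales it by $g'(y)$. It strictly preserves the cone $|(\dot y,\dot z)|\le|\dot x|$ and multiplies $\dot x$ by $m$. So the attractor of $F$ is partially hyperbolic, with $E^c$ equal to the $y$-direction.

Let $\mathcal U$ be a small connected open neighborhood of $F$. Then statement 1 holds. The attractor of each $f\in\mathcal U$ lies in a small neighborhood of that of $F$, so (P) gives statement 2 on $\Lambda$. Finally, extend $\varphi-\log g'(y)$ to $N$ with the same bound, by Tietze's theorem. ∎

Fix $f\in\mathcal U$. We now verify (A), (B) and (C) for $f|_N$.

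### Arcs: conditions (A) and (B)

An *arc* is the graph in $N$ of a $0.01$-Lipschitz map $x\mapsto(y,z)$ over a closed interval of length 1. Its *midpoint* is the point over the middle of that interval. Arcs need not lie in $\Lambda$.

Work in the universal cover of $N$, and take two points of an arc $D$ whose $x$-coordinates differ by $t>0$. By Lemma 3, the $x$-coordinates of their images differ by between $(m-1)t$ and $(m+1)t$. The $(y,z)$-coordinates of their images differ by at most $41t$.

Hence $f(D)$ lifts to a $0.01$-Lipschitz graph over an interval of length between $m-1$ and $m+1$. Its pieces over unit intervals are arcs, which we call *subarcs* of $f(D)$. It is covered by $m+1$ subarcs.

**Lemma 4.** *For every arc $D$ and every $(x_0,y_0)\in\mathbb T^2$, there is a subarc of $f(D)$ whose midpoint has $x=x_0$ and on which $|y-y_0|\le0.04$.*

**Proof.** Remove a piece of $x$-length $0.1$ from each end of $D$. On what remains, $4\sin10x$ takes both values $\pm4$, while the other terms in the $y$-coordinate of $f$ vary by less than $0.1$. Since $7.9>2\pi$, some point of the image has $y=y_0$ modulo $2\pi$. This point is at $x$-distance at least $0.1(m-1)$ from the ends of the lifted graph.

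Move along the graph by at most $\pi$ in $x$ to reach $x=x_0$ modulo $2\pi$. On the subarc centered there, $|y-y_0|\le0.01(\pi+\frac12)<0.04$. ∎

Let $D^+$ and $D^-$ be subarcs given by Lemma 4 for $(0,\pi)$ and $(0,0)$, respectively. As the *children* of $D$, take these two together with $m+1$ subarcs covering $f(D)$.

For any chain, $f^{-n}(D_n)$ is a piece of $D_0$ of $x$-length at most $(m-1)^{-n}$. So (A) holds.

By Lemma 3, $\varphi$ oscillates by at most $0.03$ on any arc. Since $\log\frac32>0.4$ and $\log\frac12<-0.4$, we have $\varphi\ge0.35$ on $D^+$ and $\varphi\le-0.35$ on $D^-$. So (B) holds with $c=0.03$ for the function $\varphi-\chi$, whenever $|\chi|\le\frac14$.

### Discs: condition (C)

A *disc* is the graph $\{(w(z),z):z\in B\}$ of a 1-Lipschitz map $w:B\to\mathbb T^2$.

**Lemma 5.** *For every disc $W$, the set $N\cap f^{-1}(W)$ is a union of discs, one of which lies in $\{|y|\le0.04\}$.*

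**Proof.** Let $W$ be the graph of $w$. A point $(\xi,z)\in\mathbb R^2\times B$ projects into $f^{-1}(W)$ if and only if, for some lift $\tilde w:B\to\mathbb R^2$ of $w$,
$$\xi=G^{-1}\big(\tilde w(v(\xi,z))-u(\xi,z)\big).$$
The right side is $6\varepsilon$-Lipschitz in $(\xi,z)$ and stays within $6\varepsilon$ of $G^{-1}(\tilde w(0))$. By the contraction principle, for each $\tilde w$ the solutions form a 1-Lipschitz graph over $B$. This proves the first claim. It also shows that each $G$-preimage of $w(0)=(x_0,y_0)$ in $\mathbb T^2$ has one of these discs within $6\varepsilon$ of it in the $\xi$-coordinate.

These $m$ preimages have equally spaced $x$-coordinates, and they satisfy $g(y)=y_0-4\sin10x$. For one of them, $x$ is within $\pi/m$ of a solution of $4\sin10x=y_0\pmod{2\pi}$. Then $|g(y)|\le40\pi/m$, so $|y|\le80\pi/m$. Finally, $80\pi/m+6\varepsilon<0.04$. ∎

**Lemma 6.** *Condition (C) holds.*

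**Proof.** Let $V$ be open and $p\in V\cap\Lambda$. We first find a point of $V$ whose distant past stays where $g$ contracts.

Take a disc $W_0$ through $p$. By Lemma 5, for any $k$ there are discs $W_j\ni f^{-j}(p)$ with $f(W_j)\subset W_{j-1}$, for $1\le j\le k$. On a disc, $f$ multiplies $z$-distances by at most $2\varepsilon$. So $f^k(W_k)$ contains $p$ and has diameter at most $4(2\varepsilon)^k$. Fix $k$ so large that $f^k(W_k)\subset V$.

For $j>k$, use Lemma 5 to choose discs $W_j\subset\{|y|\le0.04\}$ with $f(W_j)\subset W_{j-1}$. The nested compact sets $f^j(W_j)$ have a common point $q\in V$. Put $q_j=f^{-j}(q)\in W_j$.

Call an arc *$\rho$-close* to $q_j$ if its midpoint has the same $x$-coordinate as $q_j$ and is within distance $\rho$ of $q_j$.

*Claim. If $j>k$, $\rho\le0.05$, and an arc $A$ is $\rho$-close to $q_j$, then some subarc of $f(A)$ is $0.6\rho$-close to $q_{j-1}$.*

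Let $b$ be the midpoint of $A$. On the segment from $q_j$ to $b$, the coordinate $x$ is constant and $|y|\le0.09$, so $g'(y)\le0.51$. By Lemma 3, $f(b)$ is within $(0.51+\varepsilon)\rho$ of $q_{j-1}$, and their $x$-coordinates differ by at most $\varepsilon\rho$. The point $f(b)$ is far from the ends of the lifted graph $f(A)$. Sliding it along that graph by a distance of at most $2\varepsilon\rho$ makes the $x$-coordinates equal. The subarc centered at the resulting point proves the claim.

Now let $D$ be any arc and let $n>k$. All points of $f(N)$, including $q_n$, have $|z|\le\varepsilon$. So by Lemma 4, some subarc of $f(D)$ is $0.05$-close to $q_n$. Applying the claim $n-k$ times gives a point of $f^{n-k+1}(D)$ within $0.6^{\,n-k}$ of $q_k$. For $n$ large, independently of $D$, this point lies in the neighborhood $f^{-k}(V)$ of $q_k$. Then $f^{n+1}(D)$ meets $V$. ∎

### Proof of Theorem 1

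Take $N$ and $\mathcal U$ from Lemma 3, which gives statement 1. Let $f\in\mathcal U$ and $|\chi|\le\frac14$. We have verified (A), (B) and (C) for $f|_N$ and $\varphi-\chi$. Proposition 2 gives a nonatomic ergodic measure $\mu$ of positive entropy with $\operatorname{supp}\mu=\Lambda$ and $\int\varphi\,d\mu=\chi$. Since $E^c$ is one-dimensional, for $\mu$-almost every $p$,
$$\frac1n\log\|Df^n|_{E^c(p)}\|=\frac1nS_n\varphi(p)\longrightarrow\chi .$$
Taking $\chi=0$ gives statement 2. ∎
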